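\documentclass{amsart}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\CT}{\mathcal{C}}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\begin{document}

\title[A Short Construction of the Singular Weyl Function]{A Short Construction of the
Singular Weyl Function for Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kostenko, Sakhnovich, and Teschl proved that a Schr\"odinger operator with discrete spectrum
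near one endpoint has a real entire fundamental system adapted to this endpoint, and that the
resulting singular Weyl function has an integral representation in terms of the spectral
measure. We obtain both statements at once, in full generality, from the Herglotz
representation of a single function and a two by two linear system. The second solution is
given by a formula. This formula also controls its growth, so that the corona theorem is no
longer needed to produce the solutions entering the local Borg--Marchenko theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

Let
\begin{equation}
H=-\frac{d^2}{dx^2}+q(x),\qquad x\in(a,b),
\end{equation}
be a self-adjoint Schr\"odinger operator with a real, locally integrable potential. When $a$ is
regular, initial conditions at $a$ single out two solutions of $-u''+qu=zu$ which are entire
in $z$. They give rise to the Weyl $m$-function, and the measure in its Herglotz representation
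is a spectral measure of $H$.

At a singular endpoint one asks instead for real entire solutions $\phi(z,x)$ and $\theta(z,x)$
with Wronskian one, where $\phi$ belongs to the domain of $H$ near $a$. The \emph{singular Weyl
function} is then the coefficient $M(z)$ for which
\begin{equation}\label{psi}
\psi(z,x)=\theta(z,x)+M(z)\phi(z,x)
\end{equation}
belongs to the domain of $H$ near $b$. This approach goes back to Kodaira \cite{ko} and was
developed by Gesztesy and Zinchenko \cite{gz}, who worked with a $\theta$ defined near the real
axis. Kostenko, Sakhnovich, and Teschl \cite{kst} showed that an entire $\theta$ exists whenever
$\phi$ does, so that $M$ is analytic off the real axis, and that $M$ equals a weighted Cauchy
transform of the spectral measure $\rho$ up to an entire function. We regard this result
(Lemmas~2.2, 2.4, 2.6, 3.3 and Theorem~4.1 there) as the main theorem of \cite{kst}.

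Its proof has four stages. First, $\theta$ is found by matching principal parts with the
Mittag-Leffler theorem. Second, $\rho$ is pieced together from the spectral measures of test
functions by a weighted Stieltjes inversion, with a separate argument at the zeros of their
transforms. Third, a weight is found by entire interpolation. Fourth, the difference between $M$
and the Cauchy transform is continued across the real axis. The later accounts known to us, such
as \cite{bekt}, \cite{et}, \cite{etj}, refer to \cite{kst} for these arguments. The first stage
can be shortened, as it is an instance of the B\'ezout property of entire functions \cite{he}
(see Remark~\ref{rem:comp}), but this leaves the other three untouched.

Our aim is to show that the proof becomes much shorter if the objects are constructed in the
opposite order. The solution $\psi$ is determined by $\phi$ alone, and at any interior point
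$\phi\psi+\phi'\psi'$ is a Herglotz--Nevanlinna function. We \emph{define} $\rho$ as its measure
divided by $\phi^2+\phi'^2$, then $M$ by the desired integral, and finally $\theta$ by
\eqref{psi}. Two linear equations show that $\theta$ is entire. This one check replaces the first
and the fourth stage, the measure needs no patching, and the weight comes from an explicit
series. Neither the Mittag-Leffler theorem nor an interpolation theorem is used.

Several ingredients have a history. The function $\phi\psi+\phi'\psi'$ is the trace of the
classical Weyl matrix, whose measure is compared with $\rho$ in \cite[Sect.~3]{gz}. Fulton,
Langer, and Luger \cite{fll} obtain a scalar spectral measure without a second solution by
Krein's method of directing functionals. The cancellation in our Lemma~\ref{lem:comm} is the one
which produces the polynomials of the second kind in the moment problem \cite{ak}, and a local
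form of it occurs in the proof of \cite[Thm.~4.1]{kst}. The series for the weight is a device of
Poincar\'e \cite{po}. What we have not seen before is their combination into a construction of
$\theta$.

Section~\ref{sec:pre} contains the classical background and two short lemmas, and
Section~\ref{sec:main} the main theorem with its proof. The remaining sections are not needed for
this proof. In Section~\ref{sec:cons} we deduce the spectral transformation, the description of
supports, and the results on Nevanlinna classes from \cite{kst}. In Section~\ref{sec:gr} our
formula for $\theta$ replaces H\"ormander's corona theorem \cite{hor}, on which the growth
estimates in \cite{kst} and \cite{et} rest. For completeness, Section~\ref{sec:bm} proves the
local Borg--Marchenko theorem; the argument in that section is the one of Bennewitz \cite{ben}
and \cite{kst}, and we claim no novelty for it. Appendix~\ref{app} states the facts on
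generalized Nevanlinna functions which we quote.

\section{Weyl solutions and Cauchy transforms}
\label{sec:pre}

All measures are positive, locally finite Borel measures on $\R$, and $z^*$ is the complex
conjugate of $z$. If $\int(1+\lam^2)^{-1}d\nu<\infty$, we write
\begin{equation}
\CT[\nu](z)=\int_\R\Big(\frac1{\lam-z}-\frac{\lam}{1+\lam^2}\Big)d\nu(\lam)
=\int_\R\frac{1+\lam z}{\lam-z}\,\frac{d\nu(\lam)}{1+\lam^2}.
\end{equation}
This function is holomorphic off $\supp\nu$. For $F=\CT[\nu]$ the Stieltjes inversion formula
\begin{equation}\label{inv}
\lim_{\eps\downarrow0}\frac1\pi\int_{\lam_0}^{\lam_1}\im F(\lam+\I\eps)\,d\lam
=\frac{\nu((\lam_0,\lam_1))+\nu([\lam_0,\lam_1])}{2},\qquad \lam_0<\lam_1,
\end{equation}
holds and determines $\nu$. Its left-hand side does not change if we add to $F$ a function which
is holomorphic near $[\lam_0,\lam_1]$ and real on this interval.

A Herglotz--Nevanlinna function is a holomorphic function $F$ on $\C\setminus\R$ with
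$F(z^*)=F(z)^*$ and $\im F(z)>0$ for $\im z>0$. These functions are closed under sums and under
$F\mapsto-1/F$. By the Herglotz theorem, each of them has the form $p_0+p_1z+\CT[\nu](z)$ with
$p_0\in\R$ and $p_1\ge0$.

Now let $-\infty\le a<b\le\infty$, let $q\in L^1_{\mathrm{loc}}(a,b)$ be real, and let $H$ be a
self-adjoint realization of $\tau=-d^2/dx^2+q$ in $L^2(a,b)$ with separated boundary conditions.
A solution of $\tau u=zu$ is \emph{in the domain of $H$ near} an endpoint if it is square
integrable there and satisfies the boundary condition there, if any. Fix $c\in(a,b)$. A family
of solutions $u(z,x)$ is \emph{real entire} if $u(\cdot,c)$ and $u'(\cdot,c)$ are entire and real
on $\R$; this does not depend on $c$. We put $W(u,v)=uv'-u'v$.

We use Weyl theory at the regular point $c$ in the following form \cite[Chap.~9]{te}. For
nonreal $z$, the solutions in the domain of $H$ near $a$ and near $b$ are the multiples of
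$u_-(z,\cdot)$ and of $u_+(z,\cdot)$, respectively, where
\begin{equation}
u_\pm(z,c)=1,\qquad u_\pm'(z,c)=\pm m_\pm(z),
\end{equation}
and $m_\pm$ are Herglotz--Nevanlinna functions. The restriction $H^D_{(a,c)}$ of $H$ to $(a,c)$,
with a Dirichlet condition at $c$, has purely discrete spectrum if and only if $m_-$ is
meromorphic in $\C$. In that case the poles of $m_-$ are simple and are the eigenvalues, and
$u_-$ is in the domain of $H$ near $a$ for all other $z$.

\begin{hypothesis}\label{hyp}
The operator $H^D_{(a,c)}$ has purely discrete spectrum.
\end{hypothesis}

The first lemma and its proof are known (\cite{gz}, \cite[Lem.~2.2]{kst}). It shows in particular
that the hypothesis does not depend on $c$.

\begin{lemma}\label{lem:phi}
Hypothesis~\ref{hyp} holds if and only if there is a real entire solution $\phi(z,x)$ which, for
every $z\in\C$, is nontrivial and in the domain of $H$ near $a$.
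\end{lemma}

\begin{proof}
If $\phi$ exists, then $m_-=-\phi'(\cdot,c)/\phi(\cdot,c)$ is meromorphic. Conversely, let
$\alpha$ be a real Weierstrass product whose zeros are simple and are exactly the poles of $m_-$,
and let $\phi$ have initial data $(\alpha,-\alpha m_-)$ at $c$. Then $\phi$ is a nonzero multiple
of $u_-$ off the poles and an eigenfunction of $H^D_{(a,c)}$ at each pole.
\end{proof}

The second lemma says that $\CT$ commutes with multiplication by an entire function, up to an
entire error.

\begin{lemma}\label{lem:comm}
Let $h$ be entire and nonnegative on $\R$, and suppose that
$\int(1+h(\lam))(1+\lam^2)^{-1}d\nu<\infty$. Then $\CT[h\nu]-h\,\CT[\nu]$ extends to a real
entire function.
\end{lemma}

\begin{proof}
The difference equals
\[
\int_\R(1+\lam z)\,\frac{h(\lam)-h(z)}{\lam-z}\;\frac{d\nu(\lam)}{1+\lam^2}.
\]
The function integrated against $(1+\lam^2)^{-1}d\nu$ is entire in $(\lam,z)$ and real for real
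arguments. For $|z|\le R$ it is bounded by a constant times $1+h(\lam)$. This holds for
$|\lam|\le2R$ by continuity, and for $|\lam|\ge2R$ because $(1+\lam z)/(\lam-z)$ is bounded
there. Hence the integral is real entire.
\end{proof}

\section{The singular Weyl function and its integral representation}
\label{sec:main}

From now on we assume Hypothesis~\ref{hyp} and fix an arbitrary $\phi$ as in
Lemma~\ref{lem:phi}. Set
\begin{equation}
\alpha(z)=\phi(z,c),\qquad\beta(z)=\phi'(z,c),\qquad N(z)=\alpha(z)^2+\beta(z)^2.
\end{equation}
Then $N>0$ on $\R$. Off $\R$ we have $\alpha\ne0$ and $\beta=-\alpha m_-$. Consequently
\begin{equation}
\psi(z,x)=-\frac{u_+(z,x)}{\alpha(z)\,(m_-(z)+m_+(z))},\qquad z\in\C\setminus\R,
\end{equation}
is holomorphic in $z$, and it is the only solution in the domain of $H$ near $b$ with
$W(\psi,\phi)=1$. By a \emph{second solution} we mean a real entire solution $\theta$ with
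$W(\theta,\phi)=1$. For such a $\theta$ the difference $\psi-\theta$ is a multiple of $\phi$, so
that \eqref{psi} defines its singular Weyl function $M$ on $\C\setminus\R$.

Both summands of
\begin{equation}\label{T}
T(z):=\alpha(z)\psi(z,c)+\beta(z)\psi'(z,c)
=\frac{-1}{m_-(z)+m_+(z)}+\frac{-1}{-m_-(z)^{-1}-m_+(z)^{-1}}
\end{equation}
are Herglotz--Nevanlinna functions. Since $N$ is continuous and positive on $\R$, we may write the
measure of $T$ as $N\rho$. That is, we define the measure $\rho$ by
\begin{equation}\label{rho}
T(z)=p_0+p_1z+\CT[N\rho](z),\qquad\int_\R\frac{N(\lam)\,d\rho(\lam)}{1+\lam^2}<\infty.
\end{equation}
A \emph{weight} is an entire function $w$ with $w>0$ on $\R$ and
$(1+\lam^2)^{-1}w(\lam)^{-1}\in L^1(\R,d\rho)$. For a weight $w$ we put
\begin{equation}
M_w(z)=w(z)\,\CT[\rho/w](z)
=w(z)\int_\R\Big(\frac1{\lam-z}-\frac{\lam}{1+\lam^2}\Big)\frac{d\rho(\lam)}{w(\lam)}.
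\end{equation}

\begin{theorem}\label{main}
Assume Hypothesis~\ref{hyp} and let $\phi$ be as in Lemma~\ref{lem:phi}.
\begin{enumerate}
\item[(i)] There is an entire function $g$ with $g\ge0$ on $\R$ and
$\E^{-g}\in L^2(\R,d\rho)$. In particular, $\E^{2g}$ is a weight.
\item[(ii)] For every weight $w$, the solution $\theta_w=\psi-M_w\phi$ extends to all $z\in\C$ as
a second solution. In particular, second solutions exist.
\item[(iii)] If $M$ is the singular Weyl function of any second solution and $w$ is any weight,
then there is a real entire function $E$ with
\begin{equation}\label{rep}
M(z)=E(z)+w(z)\int_\R\Big(\frac1{\lam-z}-\frac{\lam}{1+\lam^2}\Big)\frac{d\rho(\lam)}{w(\lam)}.
\end{equation}
\item[(iv)] The measure $\rho$ is the spectral measure associated with $M$, that is, \eqref{inv}
holds with $F=M$ and $\nu=\rho$. Moreover, $\supp\rho=\sigma(H)$. Hence $M$ is holomorphic on
$\C\setminus\sigma(H)$, where it satisfies \eqref{rep} and $M(z^*)=M(z)^*$.
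\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $J_n=\{\lam\in\R: n+1\le|\lam|<n+2\}$ for $n\ge1$, and choose integers $k_n\ge n$ so large
that $\rho(J_n)\exp(-2(1+1/n)^{2k_n})\le2^{-n}$. Then
\[
g(z)=\sum_{n\ge1}(z/n)^{2k_n}
\]
is entire, nonnegative on $\R$, and at least $(1+1/n)^{2k_n}$ on $J_n$. Thus
$\int\E^{-2g}d\rho\le\rho((-2,2))+1$.

(ii) The initial data $\gamma=\theta_w(\cdot,c)$ and $\delta=\theta_w'(\cdot,c)$ are holomorphic
on $\C\setminus\R$. By $W(\psi,\phi)=1$ and \eqref{T} they satisfy
\begin{equation}\label{sys}
\beta\gamma-\alpha\delta=1,\qquad\alpha\gamma+\beta\delta=T-NM_w=:P.
\end{equation}
The function
\[
P=p_0+p_1z+\CT[N\rho]-Nw\,\CT[\rho/w]
\]
is real entire, by Lemma~\ref{lem:comm} with $\nu=\rho/w$ and $h=Nw$. Solving \eqref{sys} gives
\begin{equation}\label{gd}
\gamma=\frac{\alpha P+\beta}{N},\qquad\delta=\frac{\beta P-\alpha}{N}.
\end{equation}
These quotients of real entire functions have no nonreal poles, because $\gamma$ and $\delta$ are
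holomorphic off $\R$. They have no real poles, because $N>0$ on $\R$. So they are real entire,
and $W(\theta_w,\phi)=\beta\gamma-\alpha\delta=1$ on $\C$.

(iii) Let $\theta$ be a second solution. Since $W(\theta_w-\theta,\phi)=0$, we have
$\theta_w=\theta+E\phi$, where $E=W(\theta,\theta_w)$ is real entire. Therefore
$\psi=\theta+(E+M_w)\phi$, which is \eqref{rep}.

(iv) Let $h$ be entire and nonnegative on $\R$, and let $I$ be a bounded open interval. Split
the integral in \eqref{rep} into its parts over $I$ and $\R\setminus I$, and apply
Lemma~\ref{lem:comm} to the measure $\chi_I\rho/w$ and the function $hw$. This shows that
$hM-\CT[\chi_Ih\rho]$ is holomorphic near $I$ and real on $I$. As $I$ is arbitrary, \eqref{inv}
holds with $F=hM$ and $\nu=h\rho$. The case $h=1$ is the first claim.

Next let $f\in L^2(a,b)$ have compact support in $(a,b)$, and put
$\hat f(z)=\int_a^b\phi(z,x)f(x)dx$ and $h(z)=\hat f(z)\hat f(z^*)^*$. The resolvent of $H$ has
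the kernel $\phi(z,x_<)\psi(z,x_>)$, where $x_<=\min(x,y)$ and $x_>=\max(x,y)$
\cite[Lem.~9.7]{te}. Inserting \eqref{psi} we find
\[
\spr{f}{(H-z)^{-1}f}=h(z)M(z)+\iint\phi(z,x_<)\theta(z,x_>)f(x)^*f(y)\,dx\,dy.
\]
The double integral is entire. It is real for real $z$, since its kernel is then real and
symmetric. By \eqref{inv}, the spectral measure of $f$ with respect to $H$ is therefore
\begin{equation}\label{muf}
d\mu_f=|\hat f|^2d\rho.
\end{equation}
Such $f$ are dense, so an open set misses $\sigma(H)$ exactly if it is null for all these
$\mu_f$. For each $\lam_0\in\R$ some $\hat f$ is nonzero near $\lam_0$, because
$\phi(\lam_0,\cdot)$ is nontrivial. Hence these open sets are exactly the $\rho$-null ones, and
$\supp\rho=\sigma(H)$.
\end{proof}

\begin{remark}\label{rem:comp}
The ansatz in \cite[Lem.~2.4]{kst} is $\gamma=\beta/N-\eta\alpha$, $\delta=-\alpha/N-\eta\beta$,
where $\eta$ must have prescribed principal parts at the zeros of $N$. By \eqref{gd}, our
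solution corresponds to $\eta=M_w-T/N$, but we never have to examine these zeros.

There is also a well-known shortcut to the bare existence of $\theta$: interpolate $1/\beta$ at
the (simple) zeros of $\alpha$ by a real entire function $\gamma$, and set
$\delta=(\beta\gamma-1)/\alpha$ (compare \cite[Sect.~9]{etm}). After either construction
\eqref{rep} remains to be proved, whereas $\theta_w$ satisfies it by definition.
\end{remark}

\section{Spectral consequences}
\label{sec:cons}

We now derive Theorem~3.4, Corollary~3.5, Corollary~4.2, and Theorem~4.3 of \cite{kst}. The
first of these is due to Gesztesy and Zinchenko and follows from \eqref{muf} by the usual
argument.

\begin{corollary}[\cite{gz}]
The map $f\mapsto\hat f$ extends to a unitary operator $U:L^2(a,b)\to L^2(\R,d\rho)$ which turns
$H$ into multiplication by $\lam$. With limits taken in the respective $L^2$ spaces,
\[
(Uf)(\lam)=\lim_{d\uparrow b}\int_a^d\phi(\lam,x)f(x)\,dx,\qquad
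(U^{-1}v)(x)=\lim_{r\to\infty}\int_{-r}^r\phi(\lam,x)v(\lam)\,d\rho(\lam).
\]
\end{corollary}

\begin{proof}
By \eqref{muf} and polarization, the map extends to an isometry $U$ with $U^*FU=F(H)$ for all
bounded Borel functions $F$. Expanding $\|UF(H)f-FUf\|^2$ gives zero, so $UF(H)=FU$. If $v$ is
orthogonal to the range of $U$, then $\int v^*F\hat f\,d\rho=0$ for all such $F$. Thus
$v\hat f=0$ almost everywhere for each compactly supported $f$, and $v=0$ since the $\hat f$
have no common zero.

If $f$ vanishes near $b$, the transforms of its compactly supported truncations converge
pointwise, because $\phi(\lam,\cdot)$ is square integrable near $a$. This gives the first
formula. The second follows from $U^{-1}=U^*$ and Fubini's theorem for compactly supported $v$.
\end{proof}

\begin{corollary}
Let $\ell(\lam)=\limsup_{\eps\downarrow0}\im M(\lam+\I\eps)$. The sets
\[
\Sigma_{ac}=\{0<\ell<\infty\},\quad\Sigma_s=\{\ell=\infty\},\quad
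\Sigma_p=\{\lam:\lim_{\eps\downarrow0}\eps\im M(\lam+\I\eps)>0\},
\]
and $\Sigma=\Sigma_{ac}\cup\Sigma_s$ are minimal supports for $\rho_{ac}$, $\rho_s$, $\rho_{pp}$,
and $\rho$. Furthermore, $\sigma(H)=\overline\Sigma$, $\sigma_p(H)=\Sigma_p$, and
$\sigma_{ac}(H)$ is the essential closure of $\Sigma_{ac}$.
\end{corollary}

\begin{proof}
Let $I$ be a bounded open interval. By the proof of Theorem~\ref{main}\,(iv), the imaginary parts
of $M(z)$ and $\int_I(t-z)^{-1}d\rho(t)$ at $z=\lam+\I\eps$ differ by $O(\eps)$ for $\lam\in I$.
Within $I$, the claims are therefore the classical ones for the Borel transform of a finite
measure \cite[Sect.~3.2]{te}.
\end{proof}

\begin{corollary}
The solutions $\phi$ and $\theta$ can be chosen so that $\rho$ is finite and
$M(z)=\int_\R(\lam-z)^{-1}d\rho(\lam)$.
\end{corollary}

\begin{proof}
Replace $\phi$ by $\E^g\phi$, with $g$ from Theorem~\ref{main}\,(i). This preserves $T$ and
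multiplies $N$ by $\E^{2g}$, so the new $\rho$ is finite and $w=1$ is a weight. Take
$\theta=\theta_w-t\phi$ with $t=\int\lam(1+\lam^2)^{-1}d\rho$.
\end{proof}

The classes $N_\kappa^\infty$ in the next statement are described in Appendix~\ref{app}.

\begin{corollary}
Fix $\phi$ and $k\in\N_0$. A second solution with $M\in N_\kappa^\infty$ for some $\kappa\le k$
exists if and only if $(1+\lam^2)^{-k-1}\in L^1(\R,d\rho)$. In this case $\kappa=k$ whenever
$k=0$ or $(1+\lam^2)^{-k}\notin L^1(\R,d\rho)$.
\end{corollary}

\begin{proof}
If the integrability condition holds, let $j\le k$ be the least nonnegative integer for which
$w=(1+z^2)^j$ is a weight. Then $\theta_w$ has the singular Weyl function $M_w$, which lies in
$N_j^\infty$ by Theorem~\ref{kl}\,(b). Conversely, if $M\in N_\kappa^\infty$, then
$(1+\lam^2)^{-\kappa-1}\in L^1(\R,d\rho)$ by Theorems~\ref{kl}\,(a) and \ref{main}\,(iv). This
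also proves the last claim.
\end{proof}

\section{Growth of the second solution}
\label{sec:gr}

For $s\ge\frac12$ let $R_s$ be the ring of entire functions bounded by $B\exp(A|z|^s)$ for some
$A,B>0$. Solutions with constant initial data at $c$ belong to $R_{1/2}$ for each $x$
\cite[Lem.~9.18]{te}. Hence a solution whose initial data lie in $R_s$ belongs to $R_s$ for
each $x$.

In \cite[Lem.~6.10 and 8.4]{kst} a lower bound for $|\alpha|+|\beta|$ on $\C$ is verified, under
a separation condition on eigenvalues and for perturbed Bessel operators, respectively. A second
solution in $R_s$ is then supplied by the corona theorem. The following result replaces this
last step, and it needs the bound on $\R$ only.

\begin{theorem}
Suppose $\alpha,\beta\in R_s$. There is a second solution with initial data in $R_s$ if and only
if, for some $A,B>0$,
\begin{equation}\label{low}
N(\lam)\ge B\exp(-A|\lam|^s),\qquad\lam\in\R.
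\end{equation}
\end{theorem}

\begin{proof}
Necessity follows from $1=(\beta\gamma-\alpha\delta)^2\le N(\gamma^2+\delta^2)$ on $\R$, where
$\gamma,\delta$ are the initial data. Conversely, assume \eqref{low} and put
\[
w(z)=\sum_{n\ge0}\frac{(Dz)^{2n}}{(n!)^{2/s}},\qquad D=(sA)^{1/s}.
\]
With $t=|Dz|^s$, the $n$th term has modulus $(t^n/n!)^{2/s}$. From $t^n/n!\le2^{-n}\E^{2t}$ we
get $w\in R_s$. From $\E^{t/2}\le2\max_nt^n/n!$ we get $w(\lam)\ge2^{-2/s}\exp(A|\lam|^s)$ on
$\R$. So $1/w$ is bounded by a multiple of $N$ on $\R$, and $w$ is a weight by \eqref{rho}. We
show that the initial data $\gamma,\delta$ of $\theta_w$ lie in $R_s$.

The functions $F$, meromorphic on $\C\setminus\R$, with
\[
L(r,F):=\frac1{2\pi}\int_0^{2\pi}\log^+|F(r\E^{\I\vartheta})|\,d\vartheta=O(r^s),
\qquad r\to\infty,
\]
form a ring containing $R_s$. It contains $T$ and $\CT[\rho/w]$, because these are bounded by a
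multiple of $(1+|z|^2)/|\im z|$ and $\log|\sin\vartheta|$ is integrable. It contains $1/N$,
because $L(r,1/N)\le L(r,N)-\log N(0)$ by Jensen's formula. By \eqref{sys} and \eqref{gd} it
contains $\gamma$ and $\delta$. Finally, every entire $F$ in this ring lies in $R_s$, since
subharmonicity and the Poisson formula give $\log^+|F(z)|\le3L(2|z|,F)$.
\end{proof}

\section{The local Borg--Marchenko theorem}
\label{sec:bm}

Let $z\to\infty$ along a nonreal ray and put $\zeta=\sqrt{-z}$ with $\re\zeta>0$. Classically,
$m_\pm(z)\sim-\zeta$, and for $x>c$ the solutions with initial data $(1,0)$ and $(0,1)$ at $c$
are asymptotic to $\cosh(\zeta(x-c))$ and $\zeta^{-1}\sinh(\zeta(x-c))$
\cite[Lem.~9.18 and 9.19]{te}. Now $\phi=\alpha u_-$, the product $\phi\psi$ equals
$-1/(m_-+m_+)$ at $c$, and $c$ is arbitrary. Therefore
\begin{equation}\label{as}
\frac{\phi(z,x)}{\phi(z,y)}\sim\E^{\zeta(x-y)},\qquad\phi(z,x)\psi(z,x)\to0,
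\qquad x,y\in(a,b).
\end{equation}

Consider two operators $H_0$ and $H_1$ on $(a,b)$ which satisfy Hypothesis~\ref{hyp}, and mark
the associated objects with the corresponding index.

\begin{theorem}[{\cite[Thm.~7.2]{kst}}; see also \cite{et}]
Suppose $\phi_j(\cdot,x),\theta_j(\cdot,x)\in R_s$ for $j=0,1$ and all $x$. Let $d\in(a,b)$ and
$f\in R_s$, and fix nonreal rays which cut $\C$ into sectors of opening less than $\pi/s$.
Assume that along these rays $\phi_1(z,x_0)/\phi_0(z,x_0)\to1$ for some $x_0$, and
\[
M_1(z)-M_0(z)-f(z)=O(\phi_0(z,y)^{-2})\quad\text{for every }y\in(a,d).
\]
Then $q_0=q_1$ almost everywhere on $(a,d)$.
\end{theorem}

\begin{proof}
By \eqref{as}, $\phi_1/\phi_0\to1$ along the rays at every $x$. Fix $x\in(a,d)$. The function
\[
\phi_1\theta_0-\phi_0\theta_1-f\phi_0\phi_1
=\frac{\phi_1}{\phi_0}\,\phi_0\psi_0-\frac{\phi_0}{\phi_1}\,\phi_1\psi_1
+(M_1-M_0-f)\phi_0\phi_1
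\]
of $z$ lies in $R_s$. It tends to zero along the rays by \eqref{as}, where for the last term we
take $y\in(x,d)$. By the Phragm\'en--Lindel\"of principle it is bounded, and so it vanishes
identically by Liouville's theorem.

Take $z=\I$, for which $\phi_0$ and $\phi_1$ have no zeros in $(a,b)$. Then
$\theta_0/\phi_0-\theta_1/\phi_1$ is constant on $(a,d)$. Since
$(\theta_j/\phi_j)'=-\phi_j^{-2}$, we get $\phi_1=\pm\phi_0$ on $(a,d)$ with a fixed sign. The
differential equation now gives $q_0=q_1$ there.
\end{proof}

\appendix

\section{Facts on generalized Nevanlinna functions}
\label{app}

The class $N_\kappa$ consists of the functions $F$, meromorphic on $\C\setminus\R$ with
$F(z^*)=F(z)^*$, whose kernel $(F(z)-F(\xi)^*)/(z-\xi^*)$ has exactly $\kappa$ negative squares.
Its members without nonreal poles and without finite generalized poles of nonpositive type form
the class $N_\kappa^\infty$. We use the following consequences of the representation theorem of
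Krein and Langer \cite[Thm.~3.1 and Lem.~3.3]{kl}; see \cite[App.~C]{kst} for a summary.

\begin{theorem}[\cite{kl}]\label{kl}
{\rm(a)} If $F\in N_\kappa^\infty$, then \eqref{inv} holds with a measure $\nu$ satisfying
$\int(1+\lam^2)^{-\kappa-1}d\nu<\infty$.

{\rm(b)} If $j$ is the least nonnegative integer with $\int(1+\lam^2)^{-j-1}d\nu<\infty$, then
$(1+z^2)^j\,\CT[(1+\lam^2)^{-j}\nu](z)$ belongs to $N_j^\infty$.
\end{theorem}

\end{document}
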